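\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tb}{\tan\beta}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Testing the Universality of the MSSM Higgs Soft Masses\\
at Future Colliders without Sparticle Data}
\vskip 0.25in
{\bf Abstract}
\end{center}

\noindent
We show that the mass and couplings of the lightest Higgs boson of the
minimal supersymmetric Standard Model (MSSM) can test the universality of
the Higgs soft masses even if no sparticle has been observed. We solve the
one-loop renormalization-group equations with top and bottom Yukawa
couplings for equal, non-tachyonic Higgs masses at the unification scale,
and express $M_A^2+M_Z^2$ as a sum of non-negative terms. This gives optimal
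inequalities that hold for arbitrary gaugino masses and phases and any size
of the scalar masses and trilinear coupling. For $\tb=10$ they read
$|A_t|\le1.58\,M_A$, $M_S\le1.67\,M_A$ and $|M_3|\le2.16\,M_A$, where $M_S$
is the average stop mass. We then impose $M_h=125.2\gev$, allowing $2\gev$
for omitted corrections. For $3\le\tb\le10$ we find $M_A\gtrsim2\tev$, and
Higgs mixing changes the $h\tau\tau$ coupling by at most about $0.7\%$. An
allowance of $1\gev$ gives $2.7\tev$ and $0.4\%$. A larger deviation at such
$\tb$ would exclude the constrained MSSM together with its extensions to
non-universal gaugino masses, and would set a lower limit on the splitting
of the Higgs soft masses.

\section{Introduction}

Ellis, Heinemeyer, Olive and Weiglein~\cite{ehow} found that the rates
$\sigma\times{\cal B}$ of the lightest MSSM Higgs boson at future colliders
could constrain the mass of the ${\cal CP}$-odd Higgs boson up to
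$M_A\sim1200\gev$. They proposed using this information to distinguish the
constrained MSSM (CMSSM) from the model with non-universal Higgs masses
(NUHM)~\cite{nuhm}. Their test compares the inferred value of $M_A$ with the
CMSSM prediction for given $m_{1/2}$, $m_0$, $A_0$ and $\tb$. It therefore
needs a measured sparticle spectrum, which the LHC has not provided.

The indirect sensitivity to $M_A$ has since been studied in detail.
Benchmark scenarios were analyzed in~\cite{bahl}, and a scan of the
phenomenological MSSM gave a reach of about $1.4\tev$~\cite{arbey}. A recent
survey finds observable effects for $M_A$ of 2--$3\tev$~\cite{mwfp}, and
larger masses can be probed in special regions at large $\tb$~\cite{emn}.
Current projections for the relevant couplings are shown in
Table~\ref{tab:prec}. Unified models have been examined through scans of the
NUHM~\cite{bbns} and through global fits of the CMSSM and its one- and
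two-parameter extensions, the NUHM1 and NUHM2~\cite{athron}. It has long been
known from numerical work that the NUHM admits smaller $M_A$ than the
CMSSM~\cite{nuhm}. However, such studies sample models with a few
parameters. They do not show whether a small $M_A$ must be attributed to the
Higgs soft masses, or could instead be due to non-universal gaugino masses,
to phases, or to a cancellation missed by the sampling.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline\hline
coupling & FCC-ee & linear collider ($550\gev$)\\ \hline\hline
$hb\bar b$ & 0.22\% & 0.23\% \\ \hline
$h\tau^+\tau^-$ & 0.37\% & 0.44\% \\ \hline\hline
\end{tabular}
\end{center}
\caption{\it Projected precisions from the global fit of~\cite{prec},
without theoretical uncertainties.}
\label{tab:prec}
\end{table}

In this paper we answer this question analytically. We prove that, with
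one-loop running and universal Higgs masses, the stop trilinear coupling and
the stop, gluino and higgsino masses are bounded by fixed multiples of $M_A$.
The first three multiples are the best possible. The observed $M_h$ requires
heavy stops or large stop mixing, so a lower limit on $M_A$ and an upper
limit on the coupling deviations follow. We do not extend the reach in $M_A$
itself. The gain over~\cite{ehow,bbns,athron} is a test of universality that
uses no sparticle mass, involves no scan, and applies to a much larger class
of boundary conditions.

Our derivation builds on known solutions of the renormalization-group
equations (RGEs). The case of a single Yukawa coupling was solved
in~\cite{il}, the top--bottom system with equal gauge coefficients was treated
in~\cite{fl}, and non-universal soft terms were included in~\cite{kaz}. The
quantity that we bound is closely related to the radiative correction to
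$m_{H_u}^2$. Fine-tuning measures based on that correction have been
minimized at fixed $M_h$, numerically in~\cite{ef} and analytically
in~\cite{wymant}; see also~\cite{bkk}. To our knowledge, the optimal
inequalities for $M_A$ and the resulting test have not been given before.

We state our assumptions in Section~\ref{sec:ass} and derive the inequalities
in Section~\ref{sec:bounds}. In Section~\ref{sec:test} we combine them with
the Higgs-boson mass and compare with the expected precisions.
Section~\ref{sec:concl} summarizes the results and their limitations.

\section{Theoretical Assumptions}
\label{sec:ass}

We assume the MSSM with flavour-diagonal soft terms below a scale $\Lambda$.
With $Q$, $U$ and $D$ labelling the third-generation squarks, we define
\[
\Sigma_t=m_Q^2+m_U^2+m_{H_u}^2,\qquad
\Sigma_b=m_Q^2+m_D^2+m_{H_d}^2,\qquad
\Delta_H=m_{H_d}^2-m_{H_u}^2 .
\]
We call a model {\it Higgs-universal} if, at the scale $\Lambda$,
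\begin{equation}
m_{H_u}^2=m_{H_d}^2\ge0,\qquad
\Sigma_t=\Sigma_b\equiv\Sigma_0\ge0,\qquad
A_t=A_b\equiv A_0,\qquad S=0,
\label{bc}
\end{equation}
where $S$ is the hypercharge trace of the scalar masses squared. The gaugino
masses at $\Lambda$, denoted by $m=(m_1,m_2,m_3)$, and $A_0$ are arbitrary
complex numbers. The class contains the CMSSM and the NUHM1 with non-negative
Higgs masses squared. It also contains SO(10) and Pati--Salam boundary
conditions without $D$-term splitting, with any pattern of gaugino masses.
The conditions on $\Sigma_b$ and $A_b$ matter only through the bottom Yukawa
coupling.

We use $t=\ln(\Lambda/Q)/8\pi^2$, $G_i=g_i^2$, $Y_f=h_f^2$ and
$Z_f=\Sigma_f+|A_f|^2$. The one-loop RGEs~\cite{martin} give
$\dot G_i=-b_iG_i^2$ and $M_i=m_ir_i$, where $r_i=G_i(t)/G_i(0)$ and
$b_i=(33/5,1,-3)$. With $k_i=(13/15,3,16/3)$ one has also
\begin{align}
\dot Y_t&=Y_t\Big(\sum_ik_iG_i-6Y_t-Y_b\Big),\nonumber\\
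\dot A_t&=-\sum_ik_iG_iM_i-6Y_tA_t-Y_bA_b,\label{rge}\\
\dot\Sigma_t&=2\sum_ik_iG_i|M_i|^2-6Y_tZ_t-Y_bZ_b .\nonumber
\end{align}
For the bottom sector we use the same equations with $t\leftrightarrow b$.
This neglects the $\tau$ Yukawa coupling and the difference between the top
and bottom hypercharge coefficients, $13/15$ and $7/15$. We estimate the
resulting errors in Section~\ref{sec:num}. Since $S$ remains zero, the other
equations that we need are
\begin{align}
\dot\Delta_H&=3Y_tZ_t-3Y_bZ_b,\nonumber\\
\dot m_{H_u}^2&=-3Y_tZ_t+3G_2|M_2|^2+\tfrac35G_1|M_1|^2,\label{rge2}\\
2\dot M_S^2&=-3Y_tZ_t-Y_bZ_b+\tfrac{32}3G_3|M_3|^2+3G_2|M_2|^2
+\tfrac{17}{15}G_1|M_1|^2,\nonumber
\end{align}
where $M_S^2=(m_Q^2+m_U^2)/2$ and the dots act on the squared masses.

At $Q\simeq M_S$ we impose the tree-level electroweak vacuum conditions.
For $\tb>1$, with $\hat M^2\equiv M_A^2+M_Z^2$, they are
\begin{equation}
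\Delta_H=|\cos2\beta|\,\hat M^2,\qquad
|\mu|^2=-m_{H_u}^2+\hat M^2\cos^2\beta-\tfrac12M_Z^2 .
\label{ewsb}
\end{equation}
For $M_A>1\tev$, $\hat M$ and $M_A$ differ by less than 0.5\%, and we
identify them in numerical statements. We impose no constraint from sparticle
searches, flavour physics, $g_\mu-2$ or cosmology. Each of these could only
reduce the allowed region.

\section{Lower Bounds on $M_A$ in Higgs-Universal Models}
\label{sec:bounds}

\subsection{Solution of the Renormalization-Group Equations}

In the absence of Yukawa couplings, $A_f$ and $\Sigma_f$ would equal
\[
a(t)=A_0-\sum_ie_im_i,\qquad
\sigma(t)=\Sigma_0+\sum_if_i|m_i|^2,
\]
where $e_i=(k_i/b_i)(1-r_i)$ and $f_i=(k_i/b_i)(1-r_i^2)$ are positive for
$t>0$. We introduce the usual functions~\cite{il}
$E=\prod_ir_i^{-k_i/b_i}$ and $F=\int_0^tE\,dt'$, and use them to define an
average along the trajectory and rescaled Yukawa couplings:
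\[
\av X=\frac1F\int_0^tE\,X\,dt',\qquad y_f=\frac{6F}{E}\,Y_f .
\]
We also set
\begin{gather*}
w_t=1-y_t-\tfrac16y_b,\qquad w_b=1-y_b-\tfrac16y_t,\qquad w=1-y_t-y_b,\\
\bar a=\av a,\qquad d=a-\bar a,\qquad
T=\av\sigma+\av{|a|^2}-|\bar a|^2 .
\end{gather*}
The solution of (\ref{rge}) with the boundary conditions (\ref{bc}) is then
\begin{equation}
A_t=d+w_t\bar a,\qquad
\Sigma_t=\sigma-J_t-\tfrac16J_b,\qquad
J_t\equiv y_t\big(T+w_t|\bar a|^2\big),
\label{sol}
\end{equation}
and likewise with $t\leftrightarrow b$.

To verify this, let a prime denote $(F/E)\,d/dt$. The definition of the
average gives $\av X'=X-\av X$, and $\dot E/E=\sum_ik_iG_i$. Hence
\[
y_f'=y_fw_f,\quad w_t'=-y_tw_t-\tfrac16y_bw_b,\quad
\bar a'=d,\quad T'=\sigma-T+|d|^2 .
\]
The last two equations in (\ref{rge}) take the form
\begin{equation}
A_t'=a'-y_tA_t-\tfrac16y_bA_b,\qquad
\Sigma_t'=\sigma'-y_tZ_t-\tfrac16y_bZ_b .
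\label{rge3}
\end{equation}
The expression (\ref{sol}) can be written as
$A_t=a-y_t\bar a-\frac16y_b\bar a$, and
$(y_f\bar a)'=y_f(w_f\bar a+d)=y_fA_f$. This proves the first equation in
(\ref{rge3}). For the second we compute
\begin{align*}
\frac{J_t'}{y_t}
&=w_t\big(T+w_t|\bar a|^2\big)+\sigma-T+|d|^2+w_t'|\bar a|^2
+2w_t\,{\rm Re}(\bar a^*d)\\
&=|d+w_t\bar a|^2+\sigma-\big(y_t+\tfrac16y_b\big)T
-\big(y_tw_t+\tfrac16y_bw_b\big)|\bar a|^2\\
&=|A_t|^2+\Sigma_t .
\end{align*}
Thus $J_f'=y_fZ_f$, as required. The initial conditions hold because
$y_f\to0$ as $t\to0$, and the solution of the RGEs is unique.

We have shown in passing that $J_f=6\int_0^tY_fZ_f\,dt'$. Integrating
(\ref{rge2}) therefore gives $\Delta_H=(J_t-J_b)/2$ and
\begin{align}
-m_{H_u}^2&\le\tfrac12J_t,\label{mhu}\\
2M_S^2&=\Sigma_0-m_{H_u}^2(\Lambda)+m^\dagger\Gamma m-\tfrac12J_t-\tfrac16J_b,
\label{ms}
\end{align}
with $\Gamma={\rm diag}(\frac{17}{26}f_1,\frac12f_2,f_3)$. The gaugino masses
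enter $T$ and $d$ through
\begin{gather*}
T=\Sigma_0+m^\dagger Nm,\qquad d=-p^Tm,\\
N_{ij}=\delta_{ij}\av{f_i}+\av{e_ie_j}-\av{e_i}\av{e_j},\qquad
p_i=e_i-\av{e_i}.
\end{gather*}
The matrix $N$ is a positive diagonal matrix plus a covariance matrix, so it
is positive definite. Using $y_tw_t-y_bw_b=(y_t-y_b)w$ and (\ref{ewsb}), we
arrive at
\begin{equation}
R\equiv\frac{2|\cos2\beta|}{y_t-y_b}\,\big(M_A^2+M_Z^2\big)
=\Sigma_0+m^\dagger Nm+w\,|\bar a|^2 .
\label{sos}
\end{equation}
From now on we assume $y_t>y_b$ and $w>0$, which holds for $\tb\lesssim50$.
No term on the right-hand side of (\ref{sos}) is then negative, so $M_A$
cannot be made small by a cancellation between them.

\subsection{Optimal Inequalities}

Since $A_t=w_t\bar a-p^Tm$, the Cauchy--Schwarz inequality for the quadratic
form in (\ref{sos}) gives
\begin{equation}
|A_t|^2\le\Big(\frac{w_t^2}{w}+p^TN^{-1}p\Big)R\equiv c_A^2\hat M^2 .
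\label{bA}
\end{equation}
The same inequality applied to $M_3=r_3m_3$ gives
\begin{equation}
|M_3|^2\le r_3^2\,(N^{-1})_{33}\,R\equiv c_3^2\hat M^2 .
\label{b3}
\end{equation}
For the stop mass, let $\rho$ be the largest eigenvalue of $N^{-1}\Gamma$,
which we find below to exceed one. The first three terms in (\ref{ms}) add up
to at most $\Sigma_0+\rho\,m^\dagger Nm\le\rho T$. Moreover $J_f\ge y_fT$,
because $w_f\ge w>0$. With $T\le R$ we obtain
\begin{equation}
M_S^2\le\tfrac12\big(\rho-\tfrac12y_t-\tfrac16y_b\big)R\equiv c_S^2\hat M^2 .
\label{bS}
\end{equation}
Finally, $w_t\ge w$ implies $J_t\le y_t(w_t/w)R$, so that (\ref{ewsb}) and
(\ref{mhu}) give
\begin{equation}
|\mu|^2\le\frac{y_tw_t}{2w}R+\hat M^2\cos^2\beta\equiv c_\mu^2\hat M^2 .
\label{bmu}
\end{equation}
The four constants depend only on the dimensionless couplings, $\tb$ and
$\Lambda/Q$. With $X_t=A_t-\mu^*\cot\beta$, the combination that we need in
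Section~\ref{sec:test} is
\begin{equation}
L\equiv\max(M_S,|X_t|)\le c\,\hat M,\qquad
c=\max(c_S,\;c_A+c_\mu\cot\beta).
\label{bL}
\end{equation}

The constants in (\ref{bA})--(\ref{bS}) cannot be lowered. Let all scalar
masses vanish at $\Lambda$, and note that $\bar a$ can be given any value by
the choice of $A_0$. Up to an overall scale, equality holds in (\ref{bA}) for
$\bar a=w_t/w$ and $m=-N^{-1}p$. It holds in (\ref{b3}) for $\bar a=0$ and
$m_i=(N^{-1})_{i3}$, and in (\ref{bS}) for $\bar a=0$ and $m$ an eigenvector
of $N^{-1}\Gamma$ with eigenvalue $\rho$.

The sign condition on $\Sigma_0$ cannot be dropped. A negative $\Sigma_0$
lowers $M_A$ in (\ref{sos}) without changing $A_t$ or $M_3$. The NUHM1 with
tachyonic Higgs masses at $\Lambda$ can therefore evade the bounds.

\subsection{Numerical Values}
\label{sec:num}

We take $\Lambda=2\times10^{16}\gev$ and $Q=2\tev$, corresponding to $t=0.38$
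and $1/G_i(Q)=(4.54,\,2.48,\,0.96)$. In terms of $z=t'/t$,
\[
r_1^{-1}=1+1.234z,\qquad r_2^{-1}=1+0.181z,\qquad r_3^{-1}=1-0.543z .
\]
The averages are integrals of smooth elementary functions over $0\le z\le1$,
for which a four-point Gaussian rule suffices. One finds $E=7.36$, $F=1.123$,
$\av{e_i}=(0.056,\,0.314,\,1.121)$ and
\[
p=\begin{pmatrix}0.017\\0.145\\0.990\end{pmatrix},\qquad
N=\begin{pmatrix}0.086&0.002&0.009\\0.002&0.605&0.069\\
0.009&0.069&3.51\end{pmatrix},
\]
with $\Gamma={\rm diag}(0.069,\,0.424,\,6.73)$. It follows that
\[
y_f=\frac{h_f^2}{1.093},\qquad p^TN^{-1}p=0.308,\qquad
r_3^2(N^{-1})_{33}=1.37,\qquad\rho=1.93 .
\]
We use $h_b\cos\beta=0.0135$ and $h_t\sin\beta=0.80$. The latter is 3\% below
the Standard Model (SM) value, to allow for the gluino--stop threshold
correction. A larger $h_t$ strengthens the bound (\ref{bL}). The constants are
listed in Table~\ref{tab:c}.

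\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|cc|cccc|c|}\hline\hline
$\tb$&$y_t$&$y_b$&$c_A$&$c_S$&$c_3$&$c_\mu$&$c$\\ \hline\hline
3 &0.651&0.002&1.27&1.40&1.84&0.95&1.59\\
5 &0.609&0.004&1.46&1.57&2.04&0.99&1.66\\
10&0.592&0.017&1.58&1.67&2.16&1.03&1.68\\
20&0.587&0.067&1.72&1.76&2.29&1.14&1.78\\
30&0.586&0.150&2.01&1.92&2.50&1.41&2.06\\ \hline\hline
\end{tabular}
\end{center}
\caption{\it Upper bounds on $|A_t|$, $M_S$, $|M_3|$, $|\mu|$ and $L$, in units
of $\hat M\simeq M_A$, for Higgs-universal models.}
\label{tab:c}
\end{table}

For $\tb=10$, the point that saturates (\ref{bA}) has $A_t=0.73$,
$m_Q^2=0.20$, $m_U^2=0.11$, $|\mu|^2=0.20$ and $M_A^2=0.21$ in units of the
overall scale. It thus has positive stop masses squared and breaks the
electroweak symmetry. Restricting to universal gaugino masses only replaces
$p^TN^{-1}p$ by $(\sum_ip_i)^2/\sum_{ij}N_{ij}=0.305$. The CMSSM point $m_0=0$,
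$A_0=-2.4\,m_{1/2}$ therefore lies within 0.3\% of the bound. In other words,
{\it arbitrary gaugino masses and phases lower the smallest possible
$M_A/|A_t|$ by less than 0.3\%.}

The inequalities are exact for the equations of Section~\ref{sec:ass}. The
omitted effects can be estimated as follows. The $\tau$ Yukawa coupling lowers
$\Delta_H$ by $\int Y_\tau Z_\tau\,dt$, where
$\int Y_\tau\,dt\simeq3\times10^{-5}/\cos^2\beta$. At the point just described
$Z_\tau\simeq2.6\,\Delta_H$, so $M_A$ falls by about 0.4\% for $\tb=10$, and by
four times as much for $\tb=20$. The hypercharge difference changes the small
bottom contribution by a few percent of itself. The constants change by
1--2\% when $Q$ is doubled. For degenerate stops at $Q=M_S$, the one-loop stop
tadpole adds $3h_t^2M_S^2/8\pi^2$ to $\Delta_H$ in (\ref{ewsb}), which raises
$M_A$. We have not included two-loop running. We expect it to shift the
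constants by up to about 10\%, and possibly by more if the first two sfermion
generations are much heavier than the stops.

\section{Testing Higgs Universality with the Lightest Higgs Boson}
\label{sec:test}

In this Section we take real parameters and use the standard one-loop
expressions for comparable stop soft masses, $m_Q\simeq m_U$.

\subsection{Constraint from the Higgs-Boson Mass}

We normalize the SM quartic coupling so that $M_h^2=\lambda v^2$ at tree
level, with $v=246\gev$. Its matching condition at $Q=M_S$ is~\cite{bgss}
\begin{equation}
\lambda(M_S)=\tfrac14g_Z^2\cos^22\beta
+P\Big[(2-\eta)\,x-\frac{x^2}6\Big]+\delta\lambda,\qquad
x=\frac{X_t^2}{M_S^2},
\label{match}
\end{equation}
where $g_Z^2=g^2+g'^2$, $g_t$ is the SM top Yukawa coupling, and
\[
P=\frac{3g_t^4}{16\pi^2},\qquad
\eta=\frac{g_Z^2\,|\cos2\beta|\,(3+|\cos2\beta|)}{12\,g_t^2}.
\]
The remainder $\delta\lambda$ collects the loops of the other sparticles, the
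splitting of $m_Q$ and $m_U$, higher orders and the errors of the SM inputs.
We {\it assume} $\delta\lambda\le\epsilon$ and give results for
$\epsilon=0$, $0.005$ and $0.01$. The last two values correspond to shifts in
$M_h$ of about 1 and $2\gev$. For comparison, the uncertainty of current
calculations of $M_h$ is at the percent level~\cite{kuts}. The SM couplings
are given in Table~\ref{tab:sm}.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|cccc|}\hline\hline
$Q$&$M_t$&$1\tev$&$2\tev$&$4\tev$&$8\tev$\\ \hline\hline
$\lambda$&0.2524&0.1932&0.1745&0.1578&0.1427\\
$g_t$&0.9330&0.8519&0.8255&0.8015&0.7795\\
$g_Z^2/4$&0.1370&0.1347&0.1339&0.1330&0.1323\\ \hline\hline
\end{tabular}
\end{center}
\caption{\it SM couplings for $M_t=172.6\gev$, $M_h=125.2\gev$ and
$\alpha_s(M_Z)=0.118$. They follow from the boundary values and two-loop RGEs
of~\cite{buttazzo} by stepwise integration.}
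\label{tab:sm}
\end{table}

Equation~(\ref{match}) requires the square bracket to be at least
$B=(\lambda-\frac14g_Z^2\cos^22\beta-\epsilon)/P$. Hence
\begin{equation}
x\ge x_-(M_S)=3(2-\eta)-\sqrt{9(2-\eta)^2-6B},
\end{equation}
and values of $M_S$ for which the root is imaginary are excluded. The smallest
allowed value of $L$, which we call $L_{\min}$, is the minimum of
$M_S\max(1,x_-)^{1/2}$ over the single variable $M_S$.

As an example, take $\tb=10$ and $\epsilon=0.01$. Table~\ref{tab:sm} gives
$B=5.38$, $4.07$ and $2.55$ at $M_S=1$, 2 and $4\tev$. With
$\ell=\ln(M_S/2\tev)$, interpolation gives
\[
B=4.07-2.04\,\ell-0.23\,\ell^2,\qquad\eta=0.255+0.02\,\ell .
\]
The root is real for $M_S>1.5\tev$. The minimum lies at $M_S=1.59\tev$ and
$x=4.6$, where $L_{\min}=3.42\tev$. Equation~(\ref{bL}) then gives
$M_A\ge2.0\tev$. The other entries of Table~\ref{tab:res} are obtained in the
same way.

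The results for $\tb=10$ apply throughout $3\le\tb\le10$, because both $c$ and
the right-hand side of (\ref{match}) decrease as $\tb$ is lowered. As a check,
for $\tb=20$ and $\epsilon=0$ the smallest allowed stop mass is $2.3\tev$, at
$|X_t|/M_S=2.3$. The full calculation in~\cite{kuts} gives about $2\tev$ at
$|X_t|/M_S\approx2$.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|cc|cc|}\hline\hline
$\tb$&$\epsilon$&$L_{\min}$&attained at $M_S$&$M_A^{\min}$&$|\delta|_{\max}$\\
\hline\hline
     &0    &6.30&2.9&3.7&0.21\%\\
3--10&0.005&4.62&2.1&2.7&0.39\%\\
     &0.01 &3.42&1.6&2.0&0.72\%\\ \hline
     &0    &5.00&2.3&2.8&0.45\%\\
20   &0.005&3.69&1.7&2.1&0.83\%\\
     &0.01 &2.75&1.3&1.5&1.5\%\\ \hline\hline
\end{tabular}
\end{center}
\caption{\it Lower limits on $M_A$ and upper limits on the coupling deviation
$\delta$ in Higgs-universal models. Masses are in TeV.}
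\label{tab:res}
\end{table}

\subsection{Observables at an $e^+e^-$ Collider}

Let $\kappa_f$ be the $hf\bar f$ coupling divided by its SM value. At order
$1/M_A^2$, Higgs mixing leaves the couplings to $W$ and $Z$ unchanged and gives
\[
\kappa_\tau-1\simeq\delta,\qquad
\kappa_b-1\simeq\frac{\delta}{1+\Delta_b},\qquad
\delta\equiv-\tb\,\cos(\beta-\alpha).
\]
The threshold correction $\Delta_b$ is typically no larger than about 0.1 in
magnitude for $\tb\le10$. We do not include direct sparticle loops that
decouple with the sparticle masses. From eq.~(16) of~\cite{hhs} (see
also~\cite{chlsw}) one has
\begin{equation}
\delta=\frac1{M_A^2}\left[M_h^2+M_Z^2|\cos2\beta|
+\frac{Pv^2\tb}{\sin^2\beta}\,\frac{\mu X_t}{M_S^2}\Big(1-\frac x6\Big)\right].
\label{delta}
\end{equation}

In the general MSSM the last term involves the unknown parameter $\mu$. Here
it is controlled by (\ref{bmu}) and (\ref{bL}), which imply
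\[
\frac{|\mu X_t|}{M_S^2M_A^2}\le\frac{c\,c_\mu}{L}\,\frac{|X_t|}{M_S^2}
=\frac{c\,c_\mu}{L^2}\,\max(\sqrt x,x).
\]
We restrict attention to $x\le7$, which contains the range $x\lesssim6$ allowed
by the usual condition against colour-breaking minima~\cite{ccb}. There
$\max(\sqrt x,x)\,|1-x/6|\le3/2$, and hence
\begin{equation}
|\delta|\le\frac1{L^2}\left[c^2\big(M_h^2+M_Z^2\big)
+\frac32\,c\,c_\mu\,\frac{Pv^2\tb}{\sin^2\beta}\right].
\label{dmax}
\end{equation}
With $P\le0.010$, the square bracket is at most $(290\gev)^2$ for
$3\le\tb\le10$, and $(337\gev)^2$ for $\tb=20$. Inserting $L_{\min}$ gives the
last column of Table~\ref{tab:res}. With the $2\gev$ allowance we thus find
\begin{equation}
M_A\gtrsim2.0\tev,\qquad|\delta|\lesssim0.7\%\qquad(3\le\tb\le10).
\label{main}
\end{equation}

This result can be expressed in terms of the observables of~\cite{ehow}. Decays
to down-type fermions make up 64\% of the SM width. For small $\Delta_b$ and
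$\tan^2\beta\gg1$, $\sigma(e^+e^-\to Zh)\times{\cal B}$ therefore changes by
$+0.72\,\delta$ for $h\to b\bar b$ and by $-1.28\,\delta$ for $h\to WW^*$.
Higgs universality limits these changes to about 0.5\% and 0.9\%.

In the NUHM, on the other hand, $M_A$ and $\mu$ are free. For small $\mu$,
(\ref{delta}) gives $\delta=2.4\%$ at $M_A=1\tev$ and $\delta=1.7\%$ at
$M_A=1.2\tev$. Allowing for $\Delta_b$, the largest Higgs-universal value of
$\kappa_b-1$ is about 0.8\%. With the FCC-ee precision in
Table~\ref{tab:prec}, these two points exceed it by 7 and 4 standard
deviations. A separation of 2 standard deviations persists up to
$M_A\simeq1.4\tev$, or up to $1.6\tev$ for $\epsilon=0.005$.

The test requires an upper limit on $\tb$, which the couplings of $h$ do not
supply. This restriction cannot be avoided, since $y_t-y_b$ and $w$ in
(\ref{sos}) become small at large $\tb$. The test is strongest where direct
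searches are weakest. The projected reach of the high-luminosity LHC in
$H/A\to\tau^+\tau^-$ is about $2\tev$ at $\tb=20$, provided that decays to
sparticles are unimportant, and it falls quickly at smaller
$\tb$~\cite{bahl}.

\subsection{Indirect Constraints on the Soft Terms}

A deviation that is compatible with Table~\ref{tab:res} would bound the
spectrum of a Higgs-universal model from above. For $3\le\tb\le10$,
(\ref{dmax}) gives
\[
M_S\le\frac{290\gev}{\sqrt{|\delta|}},
\]
which is $4.1\tev$ for $\delta=0.5\%$. Any upper limit on $M_A$ likewise bounds
the gluino and higgsino masses through (\ref{b3}) and (\ref{bmu}).

A larger deviation would bound the non-universality from below. Consider the
NUHM with $m_{H_u}^2(\Lambda)\ge0$, $\Sigma_t(\Lambda)\ge0$ and
\[
S_0\equiv m_{H_u}^2(\Lambda)-m_{H_d}^2(\Lambda)\ge0,
\]
and neglect $h_b$. The hypercharge trace is now $S=S_0r_1$. It cancels in the
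RGE for $\Sigma_t$, so (\ref{sol}) still holds. It adds $\zeta S_0$ to
$\Delta_H$, and $\zeta S_0/2$ to each of $-m_{H_u}^2$ and $2M_S^2$, where
$\zeta=(1-r_1)/11=0.05$. Thus
\[
\tfrac12J_t=\tfrac12y_t\big(T+w|\bar a|^2\big)=\Delta_H+(1-\zeta)S_0 .
\]
Repeating the steps leading to (\ref{bA})--(\ref{bmu}), we find that they hold
with $\Delta_H$ replaced by $\Delta_H+S_0$. The excess $\zeta S_0$ in this
replacement more than covers the two terms $\zeta S_0/2$. Consequently
\begin{equation}
m_{H_u}^2(\Lambda)-m_{H_d}^2(\Lambda)\gtrsim
|\cos2\beta|\,\Big[\big(M_A^{\min}\big)^2-M_A^2\Big].
\label{split}
\end{equation}
For $\tb=10$, an indirect determination $M_A=1.2\tev$ would require a
splitting of at least $(1.6\tev)^2$ for $\epsilon=0.01$, and of $(2.4\tev)^2$
for $\epsilon=0.005$.

\section{Conclusions}
\label{sec:concl}

We have shown that one-loop running from the boundary conditions (\ref{bc})
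makes $M_A^2+M_Z^2$ a sum of non-negative terms, eq.~(\ref{sos}). This bounds
$A_t$ and the stop, gluino and higgsino masses by multiples of $M_A$. The first
three bounds are optimal, and the bound on $A_t$ is almost saturated already in
the CMSSM.

Together with the measured Higgs-boson mass, these inequalities free the
universality test of~\cite{ehow} from its dependence on sparticle data. For
$3\le\tb\le10$, a signal of any $M_A$ in the range up to $1200\gev$ considered
there would exclude all Higgs-universal models, whatever their gaugino masses,
scalar masses and $A_0$. Within the NUHM it would point to a TeV-scale
splitting of the Higgs soft masses, eq.~(\ref{split}), or to tachyonic soft
masses at the unification scale.

The inequalities of Section~\ref{sec:bounds} are proved for the stated one-loop
equations. The numerical limits of Section~\ref{sec:test} rest in addition on
the assumed allowance for omitted corrections to $M_h$, which may be too small
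for strongly hierarchical spectra. Each additional GeV lowers $M_A^{\min}$ by a
factor of about 1.35. A more precise prediction of $M_h$ would therefore sharpen
the test considerably, and an extension of (\ref{sos}) to two-loop running would
remove the main uncertainty in the constants.

\end{document}
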